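\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\T}{\mathsf T}
\newcommand{\G}{\mathsf G}
\newcommand{\Ball}{\mathsf B}
\newcommand{\BP}{\mathsf{BP}}
\newcommand{\free}{\mathrm f}
\newcommand{\wired}{\mathrm w}
\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\loc}{\xrightarrow{\mathrm{loc}}}
\newcommand{\lwc}{\xrightarrow{\mathrm{lwc}}}

\begin{document}
\title[Local limits of Potts measures by recoloring]
{Local limits of Potts and random cluster measures\\ by recoloring cyclic clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

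\begin{abstract}
Let $q\ge2$ and $d\ge3$, and consider the ferromagnetic $q$-Potts and random
cluster measures, with field $B\ge0$, on uniformly sparse $n$-vertex graphs that
converge locally to the $d$-regular tree. Basak, Dembo and Sly proved that off
the critical line these measures converge locally to the free or to the wired
measure on the tree, whichever has the larger Bethe functional. We give a short,
self-contained proof. It assigns color $1$ to every cluster that contains a
cycle. The set of vertices of color $1$ then has a law bounded by $e^{o(n)}$
times an Ising measure, and this bound alone identifies its local limits. No
correlation inequality is used, and the Bethe formula for the free energy is a
by-product rather than an input. The same argument shows that all limit points on
the critical line are mixtures of the free and wired measures, for every $d\ge3$
and $B\ge0$. We also recover the pure-state decomposition at $B=0$.
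\end{abstract}

\maketitle

\section{Introduction}

Given an integer $q\ge2$ and $\beta,B\ge0$, the Potts measure of a finite graph
$\G=(V,E)$ is
\[
\mu_\G(\sigma):=\frac1{Z_\G}\exp\Big\{\beta\sum_{uv\in E}\delta_{\sigma_u,\sigma_v}
+B\sum_{v\in V}\delta_{\sigma_v,1}\Big\},\qquad \sigma\in[q]^V,
\]
where $[q]:=\{1,\dots,q\}$. We study how $\mu_\G$ looks near a typical vertex
when $\G$ is large and locally resembles the $d$-regular tree $\T_d$, $d\ge3$.

\begin{dfn}[Locally tree-like graphs]
Let $\Ball_v(R)$ be the subgraph induced by the vertices within distance $R$ of
$v$. Let $\T(R)$ be this ball around the root $o$ of $\T_d$, and $\partial\T(R)$
its set of leaves. Call $v$ \emph{$R$-good} if $(\Ball_v(R),v)\cong(\T(R),o)$.
For possibly random graphs $\G_n=([n],E_n)$ and $I_n$ uniform on $[n]$, we write
$\G_n\loc\T_d$ if
\[
\lim_{\ell\to\infty}\limsup_{n\to\infty}\E[\deg I_n;\,\deg I_n\ge \ell]=0
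\quad\text{and}\quad
\lim_{n\to\infty}\Prob(I_n\text{ is $R$-good})=1\ \text{ for all }R.
\]
\end{dfn}

For the Ising model ($q=2$) on such graphs, the limiting free energy was found by
Dembo and Montanari \cite{DM}, and the zero-field local limit by Montanari, Mossel
and Sly \cite{MMS}; see \cite{BD} for more general trees. For $q\ge3$, the Bethe
formula for the free energy was established in steps
\cite{DMS,DMSS,HJP,BBC,CH}. With this formula as an input, Basak, Dembo and Sly
\cite{BDS} determined the local limits. To state their result we need the random
cluster measure, the candidate limits, and the functional that selects among them.

\begin{dfn}[Random cluster measure]
Form $\G^\star$ by joining each vertex of $\G$ to a new \emph{ghost} vertex. Set
$p_e=1-e^{-\beta}$ for $e\in E$ and $p_e=1-e^{-B}$ for ghost edges. The measure
$\varphi_\G$ gives a set $\omega$ of \emph{open} edges of $\G^\star$ a mass
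proportional to
$q^{k(\omega)}\prod_{e\in\omega}p_e\prod_{e\notin\omega}(1-p_e)$, where
$k(\omega)$ is the number of connected components.
\end{dfn}

By the Edwards--Sokal coupling \cite{ES}, \cite[Section 1.4]{G}, a sample from
$\varphi_\G$ is obtained from $\sigma\sim\mu_\G$ by the following local rule:
\begin{equation}\label{eq:rule}
\begin{gathered}
\text{give the ghost color $1$, and open each monochromatic edge $e$ of $\G^\star$}\\
\text{independently with probability $p_e$.}
\end{gathered}
\end{equation}

\begin{dfn}[Free and wired measures]
Let $\mu_\free$ and $\varphi_\free$ be the weak limits of $\mu_{\T(R)}$ and
$\varphi_{\T(R)}$ as $R\to\infty$. Let $\mu_k$ be the limit of $\mu_{\T(R)}$
conditioned on all leaves having color $k$, where $k=1$ if $B>0$. Set
$\mu_\wired:=\mu_1$ if $B>0$, and $\mu_\wired:=q^{-1}\sum_k\mu_k$ if $B=0$.
Finally, $\varphi_\wired$ is the limit of the random cluster measures on
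$\T(R)^\star$ in which the leaves and the ghost count as one vertex.
\end{dfn}

\begin{dfn}[Bethe functional and recursion]
Put $\theta:=e^\beta-1$. For a probability measure $\nu$ on $[q]$, let
\begin{gather*}
\Phi(\nu):=\log\sum_k e^{B\delta_{k,1}}(1+\theta\nu(k))^d
-\frac d2\log\Big(1+\theta\sum_k\nu(k)^2\Big),\\
(\BP\nu)(k)\propto e^{B\delta_{k,1}}(1+\theta\nu(k))^{d-1}.
\end{gather*}
The limits of the iterates of $\BP$, started from the uniform measure and from
the point mass at $1$, are denoted by $\nu_\free$ and $\nu_1$.
\end{dfn}

\begin{dfn}[Local weak limit points]
Let $\rho_n$ be a law of finitely-valued labels on the vertices and edges of
$\G_n$, a ghost edge being regarded as a label of its other endpoint. For
$v\in[n]$ take the largest $R$ for which $v$ is $R$-good, fix an identification
of $\Ball_v(R)$ with $\T(R)$, and put a default label on the rest of $\T_d$. This
turns $\rho_n$ into a measure $\rho_n^v$ on configurations of $\T_d$, and such
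measures form a compact metrizable space. A \emph{limit point} of $\rho_n$ is a
random measure that is a subsequential limit in distribution of $\rho_n^{I_n}$.
If $\rho_n^{I_n}$ converges in probability to a fixed measure $Q$, we write
$\rho_n\lwc Q$.
\end{dfn}

Write $\mu_n:=\mu_{\G_n}$ and $\varphi_n:=\varphi_{\G_n}$.

\begin{thm}\label{thm:main}
Let $q\ge2$, $d\ge3$, $\beta,B\ge0$ and $\G_n\loc\T_d$.
\begin{enumerate}
\item[(i)] If $\nu_\free=\nu_1$, then $\mu_n\lwc\mu_\free=\mu_\wired$ and
$\varphi_n\lwc\varphi_\free=\varphi_\wired$.
\item[(ii)] If $\Phi(\nu_\free)>\Phi(\nu_1)$, then $\mu_n\lwc\mu_\free$ and
$\varphi_n\lwc\varphi_\free$.
\item[(iii)] If $\Phi(\nu_\free)<\Phi(\nu_1)$, then $\mu_n\lwc\mu_\wired$ and
$\varphi_n\lwc\varphi_\wired$.
\item[(iv)] If $\nu_\free\ne\nu_1$ and $\Phi(\nu_\free)=\Phi(\nu_1)$, then every
limit point of $\mu_n$ is a.s.\ a mixture of $\mu_\free$ and $\mu_\wired$, and
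every limit point of $\varphi_n$ is a.s.\ a mixture of $\varphi_\free$ and
$\varphi_\wired$.
\end{enumerate}
\end{thm}

\begin{rmk}
In the notation of \cite{BDS}, the four cases are the complement of
$\mathsf R_{\ne}$ and the regions $\mathsf R_\free$, $\mathsf R_1$ and
$\mathsf R_c$. Parts (i)--(iii) are the main theorem of that paper,
\cite[Theorem 1.12]{BDS}. Part (iv) is \cite[Theorem 1.13]{BDS} when $d$ is even
and $B>0$. Du and Zhou \cite{DZ} proved a stronger form of (iv) for expanders
with $B>0$, and \cite{HJP,Sh2} treat $B=0$ under further assumptions on $q$ or on
the graphs. For arbitrary $\G_n\loc\T_d$, the cases of odd $d$ and of $B=0$ in
(iv) appear to be new.
\end{rmk}

At $B=0$ the measure $\mu_\wired$ is an average of $q$ states. Our second
theorem, which is \cite[Theorem 1.18]{BDS}, separates them.

\begin{dfn}[Dominant color and expanders]
Let $D$ be the most frequent color in $\sigma\in[q]^n$, with ties broken
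uniformly at random, and let $\mu_{n,k}:=\mu_n(\,\cdot\mid D=k)$. The graphs
$\G_n$ are \emph{uniform edge-expanders} if for each $\varepsilon>0$ there is
$\delta>0$ such that, for large $n$, more than $\delta n$ edges leave every
vertex set whose size lies in $[\varepsilon n,n/2]$.
\end{dfn}

\begin{thm}\label{thm:pure}
Let $B=0$, $k\in[q]$ and $\G_n\loc\T_d$. Define $\beta_c$ by
$e^{\beta_c}=(q-2)/((q-1)^{1-2/d}-1)$ if $q\ge3$, and by $e^{\beta_c}=d/(d-2)$ if
$q=2$.
\begin{enumerate}
\item[(i)] If $\beta<\beta_c$, then $\mu_{n,k}\lwc\mu_\free$.
\item[(ii)] If $\beta>\beta_c$ and the $\G_n$ are uniform edge-expanders, then
$\mu_{n,k}\lwc\mu_k$.
\end{enumerate}
\end{thm}

\subsection{Idea of the proof and plan of the paper}
The proof in \cite{BDS} finds the limit of $\varphi_n$ first. It combines the
Bethe formula with a stochastic ordering of the boundary partitions that
$\varphi_n$ induces on large balls, and then passes to the spins. The critical
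line needs a separate and longer argument, based on random cluster messages and
on rewiring $\G_n$.

We treat all four cases at once, and use neither boundary partitions nor
monotonicity of measures. In the Edwards--Sokal coupling, give color $1$ to each
cluster that contains a cycle, and then record only which vertices have color
$1$. There are $o(n)$ such clusters, and on every other cluster the weight is
exactly that of an Ising model. So the resulting law is at most $e^{o(n)}$ times
an Ising measure. Section \ref{sec:ising} shows that all laws obeying such a
bound have limit points that are mixtures of the dominant Ising states on $\T_d$.
Section \ref{sec:main} proves the bound and undoes the recoloring, which gives
Theorem \ref{thm:main}. Section \ref{sec:pure} deduces Theorem \ref{thm:pure},
and Appendix \ref{sec:app} contains two one-variable computations.

The Ising model that appears here is the rank two approximation of Bencs,
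Borb\'enyi and Csikv\'ari \cite{BBC}, extended to $B>0$ by Can and van der
Hofstad \cite{CH}, and written in Ising form as in Sly and Sun \cite{SS}. The
count of cyclic clusters is also taken from \cite{BBC}. These works compare
partition functions. Du and Zhou \cite{DZ} localize the approximation and combine
it with monotonicity and with deviation estimates on expanders. Our point is that
the comparison holds configuration by configuration after recoloring, and that
this is enough. Identifying Ising limits by their maximal edge correlation is the
method of \cite{MMS}. The interpolation in Lemma \ref{lem:energy} is in the
spirit of \cite{DM,DMS}, and Lemma \ref{lem:gibbs} is a form of the familiar
principle that equilibrium states are Gibbs; see \cite{Sh1} for sparse graphs.

\subsection*{Conventions}
The assumption $\G_n\loc\T_d$ implies $\E|\deg I_n-d|\to0$. Hence every
subsequence has a further subsequence along which, almost surely,
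\begin{equation}\label{eq:det}
\#\{v:v\text{ is not $R$-good}\}=o(n)\ \text{ for all }R,
\qquad \sum_v|\deg v-d|=o(n).
\end{equation}
Each of our conclusions says that the distance from some $\rho_n^{I_n}$ to a
fixed compact set tends to zero in probability. We may therefore assume that the
$\G_n$ are deterministic and satisfy \eqref{eq:det}. For a function $g$ of the
configuration on $\T(R)$, we write $g_v$ for its value on $\Ball_v(R)$ if $v$ is
$R$-good, and set $g_v=0$ otherwise.

\section{Limit points under a subexponential Ising bound}\label{sec:ising}

Fix $J>0$ and $h\in\mathbb R$. With $s,s'$ ranging over $\{\pm1\}$, put
\begin{gather*}
\xi(x):=\frac12\log\frac{\cosh(x+J)}{\cosh(x-J)},\qquad f(x):=h+(d-1)\xi(x),\\
\Psi(x):=\log\sum_s e^{hs}\Big(\sum_{s'}e^{Jss'+xs'}\Big)^d
-\frac d2\log\sum_{s,s'}e^{Jss'+x(s+s')}.
\end{gather*}
The function $\xi$ is odd and strictly increasing, with $\xi(\pm\infty)=\pm J$.
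Let $x_\star\ge0$ be the largest solution of $x=|h|+(d-1)\xi(x)$, and let
\[
\X:=\{x_\star\}\ \text{ if }h>0,\qquad \X:=\{-x_\star\}\ \text{ if }h<0,\qquad
\X:=\{\pm x_\star\}\ \text{ if }h=0.
\]
Write $\langle\cdot\rangle_{y,x}$ for the average over $(s,s')$ with weights
proportional to $e^{Jss'+ys+xs'}$. Keeping $h$ fixed, set
\[
c(J):=\langle ss'\rangle_{x_\star,x_\star},\qquad \psi(J):=\max\Psi-dJ/2.
\]
The following facts are checked in Appendix \ref{sec:app}.

\begin{lem}\label{lem:calc}
{\rm(a)} The set of maximizers of $\Psi$ is $\X$. Each $x\in\X$ has $f(x)=x$ and
$f'(x)\le1$.

{\rm(b)} The function $c$ is continuous and $\psi'=\frac d2(c-1)$. Moreover
$\psi(0+)=\log(2\cosh h)$ and $\psi(\infty)=|h|$.
\end{lem}

\begin{dfn}[Ising model with bonds]
Fix $p_+,p_-\in[0,1]$, and let $H(\tau):=\sum_{uv\in E_n}(\tau_u\tau_v-1)$. Under
$P_n$, the spins $\tau\in\{\pm1\}^n$ have law proportional to
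$\exp\{JH(\tau)+h\sum_v\tau_v\}$. Given $\tau$, the set $\eta\subset E_n$ of open
edges contains each edge whose two spins equal $s$ independently with probability
$p_s$, and no other edge. Let $P_{R,y}$ be the same model on $\T(R)$, except that
each leaf $v$ has the field $y_v\in[-\infty,\infty]$ instead of $h$. An infinite
field fixes the spin.
\end{dfn}

Summing out one generation at a time shows that for $1\le t<R$ the marginal of
$P_{R,y}$ on $\T(t)$ is $P_{t,y}$, where $y$ is extended inward by
\begin{equation}\label{eq:rec}
y_v=h+\sum_{u\text{ child of }v}\xi(y_u).
\end{equation}
So each fixed point $x$ of $f$ defines a measure $P_x$ on $\T_d$, whose marginals
are the $P_{R,y}$ with $y\equiv x$. We call a law of $(\tau,\eta)$ on $\T_d$
\emph{Gibbs} if for every $R\ge1$, given the spins on $\partial\T(R)$, the
configuration on $\T(R)$ has law $P_{R,y}$ with $y_v=\tau_v\cdot\infty$.

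\begin{prop}\label{prop:ising}
Suppose that probability measures $\rho_n$ satisfy $\rho_n\le e^{o(n)}P_n$,
uniformly over configurations. Then every limit point of $\rho_n$ is a.s.\ a
mixture of the measures $P_x$, $x\in\X$.
\end{prop}

We show that the limit points are Gibbs, and that they attain the largest edge
correlation a Gibbs measure can have.

\begin{lem}\label{lem:gibbs}
If $\rho_n\le e^{o(n)}P_n$, then every limit point of $\rho_n$ is a.s.\ Gibbs.
\end{lem}

\begin{proof}
Let $|g|\le1$ be a function on configurations of $\T(R)$ that has mean zero under
$P_{R,y}$ for all $y\in\{\pm\infty\}^{\partial\T(R)}$. The Gibbs property amounts
to the vanishing of the means of countably many such $g$. So it suffices to show
that $\sum_v|\rho_n(g_v)|=o(n)$.

Split the $2R$-good vertices greedily into at most $|\T(2R)|$ classes, so that
distances within a class exceed $2R$. Let $U$ be a class, and let $\epsilon_v$ be
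the sign of $\rho_n(g_v)$. Under $P_n$, given the spins outside
$\bigcup_{v\in U}\Ball_v(R-1)$, the variables $g_v$, $v\in U$, are independent
and centered. By Hoeffding's inequality, for each $\delta>0$,
\[
\rho_n\Big(\sum_{v\in U}\epsilon_vg_v>\delta n\Big)
\le e^{o(n)}P_n\Big(\sum_{v\in U}\epsilon_vg_v>\delta n\Big)
\le e^{o(n)-\delta^2n/2}\longrightarrow0 .
\]
Hence $\sum_{v\in U}|\rho_n(g_v)|=o(n)$. Now sum over the classes and use
\eqref{eq:det}.
\end{proof}

For $h=0$, the next lemma is \cite[Lemma 3.2]{MMS}.

\begin{lem}\label{lem:rigid}
If $Q$ is Gibbs and $u$ is a neighbor of $o$, then $Q(\tau_o\tau_u)\le c(J)$.
Equality implies that $Q$ is a mixture of the measures $P_x$, $x\in\X$.
\end{lem}

\begin{proof}
By flipping all spins we may assume $h\ge0$. Sample the spins on $\partial\T(R)$
from $Q$, set $y_v=\tau_v\cdot\infty$ there, and extend $y$ inward by
\eqref{eq:rec}. At distance $j$ from the leaves we have
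$|y_v|\le f^{\circ j}(\infty)$, and these bounds decrease to $x_\star$. Let
$R\to\infty$ along a subsequence on which $y$ converges in law. We obtain a random
solution $(y_v)_{v\ne o}$ of \eqref{eq:rec} with $|y_v|\le x_\star$, such that the
marginal of $Q$ on each $\T(t)$ is $\E P_{t,y}$.

Let $y':=h+\sum_{v\sim o,\,v\ne u}\xi(y_v)$, so that also $|y'|\le x_\star$. Then
$Q(\tau_o\tau_u)=\E\langle ss'\rangle_{y',y_u}$. The average
$\langle ss'\rangle_{y',y_u}$ is a strictly increasing function of
$\cosh(y'+y_u)/\cosh(y'-y_u)$. It is therefore at most $c(J)$, with equality only
if $y'=y_u=x$ for some $x\in\{\pm x_\star\}$.

Now $y'$ and every $y_v$ have the form $h+\sum_{i=1}^{d-1}\xi(z_i)$ with
$|z_i|\le x_\star$. Such a sum lies in $[2h-x_\star,x_\star]$, and it is an
endpoint of this interval only if all $z_i$ equal $x_\star$ or all equal
$-x_\star$, respectively. Thus it can equal $x\in\{\pm x_\star\}$ only if
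$x\in\X$ and all $z_i=x$. In the case of equality, induction on the distance from
$o$ shows that a.s.\ $y\equiv x$ for some $x\in\X$.
\end{proof}

By \eqref{eq:det}, along a subsequence on which $\rho_n$ has the limit point $Q$,
\begin{equation}\label{eq:H}
\frac1n\rho_n(H)\longrightarrow\frac12\sum_{u\sim o}\E\big[Q(\tau_o\tau_u)-1\big].
\end{equation}
If $Q$ is a.s.\ Gibbs, the right side is at most $\frac d2(c(J)-1)=\psi'(J)$. This
upper bound already determines the Ising free energy, first computed in \cite{DM}.

\begin{lem}\label{lem:energy}
Let $\psi_n(J):=n^{-1}\log\sum_\tau\exp\{JH(\tau)+h\sum_v\tau_v\}$. Then
$\psi_n(J)\to\psi(J)$ for all $J>0$.
\end{lem}

\begin{proof}
We have $\psi_n'=n^{-1}P_n(H)\le0$. The two preceding lemmas and \eqref{eq:H},
applied to $\rho_n=P_n$, give $\limsup_n\psi_n'\le\psi'$ on $(0,\infty)$. By
Fatou's lemma,
\[
\limsup_n\,[\psi_n(J_2)-\psi_n(J_1)]\le\psi(J_2)-\psi(J_1),\qquad 0\le J_1<J_2,
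\]
where $\psi(0):=\psi(0+)$. Since $\psi_n(0)=\log(2\cosh h)=\psi(0)$, the choice
$(J_1,J_2)=(0,J)$ gives $\limsup_n\psi_n(J)\le\psi(J)$. A constant configuration
shows that $\psi_n(J_2)\ge|h|=\psi(\infty)$. So the choice $J_1=J$ and
$J_2\to\infty$ gives $\liminf_n\psi_n(J)\ge\psi(J)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ising}]
For $0<\delta<J$, Jensen's inequality and the assumed bound give
\[
-\delta\rho_n(H)\le\log\rho_n(e^{-\delta H})
\le o(n)+n\big[\psi_n(J-\delta)-\psi_n(J)\big].
\]
Apply Lemma \ref{lem:energy} and then let $\delta\downarrow0$, to get
$\liminf_n n^{-1}\rho_n(H)\ge\psi'(J)$. A limit point $Q$ is a.s.\ Gibbs by Lemma
\ref{lem:gibbs}, so \eqref{eq:H} forces equality in Lemma \ref{lem:rigid} almost
surely.
\end{proof}

\section{Recoloring the cyclic clusters: proof of Theorem \ref{thm:main}}
\label{sec:main}

If $\beta=0$ the spins are independent and the theorem is immediate, so let
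$\beta>0$. Give color $1$ the \emph{sign} $+$, and all other colors the sign $-$.
Consider the two-spin weights
\[
a(+):=e^B,\quad a(-):=q-1,\qquad
M(+,+):=1+\theta,\quad M(-,-):=1+\frac{\theta}{q-1},\quad M(\pm,\mp):=1 .
\]
Define $A,L,K$ and $J>0$ by $a(s)=e^{A+Ls}$ and $M(s,s')=e^{J(ss'+1)+K(s+s')}$.
We use Section \ref{sec:ising} with this $J$, with $p_s:=1-1/M(s,s)$, and with
\begin{equation}\label{eq:h}
h:=L+dK=\frac12\log\frac{e^B}{q-1}+\frac d4\log\frac{(q-1)e^\beta}{e^\beta+q-2}.
\end{equation}
Let $\nu^x$ be the probability measure on $[q]$ that is constant on
$\{2,\dots,q\}$ and has $\nu^x(1)/(1-\nu^x(1))=e^{2(x-K)}$. The next lemma, also
proved in Appendix \ref{sec:app}, records this change of variable.

\begin{lem}\label{lem:dict}
{\rm(a)} We have $\BP\nu^x=\nu^{f(x)}$ and $\Phi(\nu^x)=\Psi(x)+A+dJ/2$. Moreover
$\nu_\free=\nu^{x_\free}$ and $\nu_1=\nu^{x_1}$ for fixed points $x_\free\le x_1$
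of $f$.

{\rm(b)} If $h\ge0$, then $x_1=x_\star$. If $h\le0$ and $q\ge3$, then
$x_\free=-x_\star$. Hence $\X\subset\{x_\free,x_1\}$, except when $q=2$ and $B=0$.
In that case $\X=\{\pm x_1\}$ and $x_\free=0$.

{\rm(c)} If $x\in\X\cap\{x_\free,x_1\}$, then
$(d-1)\theta\nu^x(2)/(1+\theta\nu^x(2))\le1$.
\end{lem}

Ghost edges play no role until the last step. For $\eta\subset E_n$, call the
components of $([n],\eta)$ \emph{clusters}. Let $\Prob$ be the Edwards--Sokal
measure
\begin{equation}\label{eq:ES}
\Prob(\sigma,\eta):=Z_{\G_n}^{-1}\,\theta^{|\eta|}\prod_v e^{B\delta_{\sigma_v,1}}
\cdot\mathbf 1\{\sigma\text{ is constant on each cluster}\}.
\end{equation}
Its spin marginal is $\mu_n$. Given $\sigma$, the monochromatic edges are open
independently with probability $p:=1-e^{-\beta}$. Given $\eta$, the clusters $C$
are colored independently, with weight $e^{B|C|}$ for color $1$ and weight $1$ for
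each other color.

For a fixed point $x$ of $f$, let $\varpi_x$ be the measure on $\T_d$ whose
marginal on $\T(R)$ has the form \eqref{eq:ES}, with the factor
$e^{B\delta_{\sigma_v,1}}$ replaced by $\nu^x(\sigma_v)$ at the leaves. Summing
out a generation applies $\BP$ to the leaf weights. So these marginals are
consistent, and the spin marginals of $\varpi_{x_\free}$ and $\varpi_{x_1}$ are
$\mu_\free$ and $\mu_1$.

Call a cluster \emph{cyclic} if its open edges contain a cycle. Let $\hat\sigma$
be obtained from $\sigma$ by giving color $1$ to all cyclic clusters, and let
$\tau_v$ be the sign of $\hat\sigma_v$. Note that
\begin{equation}\label{eq:large}
\text{a cyclic cluster containing an $R$-good vertex has more than $R$ vertices.}
\end{equation}
By \eqref{eq:det}, the largest possible number $m_n$ of cyclic clusters is
therefore $o(n)$.

\begin{lem}\label{lem:compare}
The law $\rho_n$ of $(\tau,\eta)$ satisfies $\rho_n\le e^{o(n)}P_n$. Under
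$\varpi_x$, the signs and bonds have law $P_x$.
\end{lem}

\begin{proof}
Let $W(\tau,\eta):=\prod_v a(\tau_v)\prod_{uv\in\eta}(M(\tau_u,\tau_v)-1)$, with
total mass $\widetilde Z_n$. Under $W$, the bonds given $\tau$ are distributed as
under $P_n$, and
\begin{equation}\label{eq:W}
\sum_\eta W(\tau,\eta)
=\exp\Big\{nA+2J|E_n|+JH(\tau)+\sum_v(L+K\deg v)\tau_v\Big\}.
\end{equation}
By \eqref{eq:det}, $W/\widetilde Z_n=e^{o(n)}P_n$ uniformly.

Both $W$ and $Z_{\G_n}\rho_n$ vanish unless $\tau$ is constant on clusters. In that
case each equals $\theta^{|\eta|}$ times a product over clusters. The factors of a
cluster $C$ with $e(C)$ open edges are as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|cccc}
 &\text{tree, }+&\text{tree, }-&\text{cyclic, }+&\text{cyclic, }-\\ \hline
W& e^{B|C|}&q-1&e^{B|C|}&(q-1)^{|C|-e(C)}\le1\\
Z_{\G_n}\rho_n& e^{B|C|}&q-1&e^{B|C|}+q-1&0
\end{array}
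\]
Summing over the sign of each cluster gives $\widetilde Z_n\le Z_{\G_n}$.
Comparing the two rows gives $Z_{\G_n}\rho_n\le q^{m_n}W$. Hence
$\rho_n\le q^{m_n}W/\widetilde Z_n=e^{o(n)}P_n$.

On $\T(R)$ every cluster is a tree. The same count shows that under $\varpi_x$ the
signs and bonds have law proportional to $W$, with $a(s)$ replaced at the leaves
by $e^{(x-K)s}$. The field is then $L+dK=h$ at inner vertices, and $(x-K)+K=x$ at
the leaves.
\end{proof}

\begin{rmk}
The proof also gives $\widetilde Z_n\le Z_{\G_n}\le q^{m_n}\widetilde Z_n$, which
is the estimate of \cite{BBC,CH}. With \eqref{eq:W} and Lemmas \ref{lem:energy}
and \ref{lem:dict}, this yields the Bethe formula
$n^{-1}\log Z_{\G_n}\to\max\{\Phi(\nu_\free),\Phi(\nu_1)\}$. For $q\ge3$ and
$\nu_\free\ne\nu_1$, cases (ii), (iii) and (iv) of Theorem \ref{thm:main}
correspond to $h<0$, $h>0$ and $h=0$. Neither fact is needed below.
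\end{rmk}

It remains to restore the colors.

\medskip\noindent
\textbf{Step I.} \emph{Every limit point $Q$ of the law of $(\hat\sigma,\eta)$ is
a.s.\ a mixture of the $\varpi_x$, $x\in\X$.}

By Lemma \ref{lem:compare} and Proposition \ref{prop:ising}, the signs and bonds
have the same law under $Q$ as under some mixture $Q'$ of these measures. If $q=2$
the signs determine the colors, so let $q\ge3$.

Under $\varpi_x$, a vertex of sign $-$ is joined by an open edge to each of its
children independently, with probability $\theta\nu^x(2)/(1+\theta\nu^x(2))$. By
Lemma \ref{lem:dict}(b,c), for $x\in\X$ the clusters of sign $-$ grow as critical
or subcritical branching processes, and so are a.s.\ finite. Fix $t$, and let
$F_R$ be the event that no open path of sign $-$ joins $\T(t)$ to $\partial\T(R)$.
Then $Q(F_R)=Q'(F_R)\to1$ as $R\to\infty$.

In $\G_n$, given $(\tau,\eta)$, the clusters of sign $-$ have independent uniform
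colors in $\{2,\dots,q\}$. If $F_R$ occurs around an $R$-good vertex $v$, then all
those clusters that meet $\Ball_v(t)$ lie inside $\Ball_v(R)$. So on $F_R$, the
conditional law of the colors on $\T(t)$, given the signs and bonds on $\T(R)$, is
prescribed. This is a linear constraint on the marginal on $\T(R)$, so it passes
to $Q$. Each $\varpi_x$ obeys the same constraint. Letting $R\to\infty$ shows that
$Q=Q'$.

\medskip\noindent
\textbf{Step II.} \emph{If $B>0$, then $\sigma$ and $\hat\sigma$ have the same
limit points.}

Indeed, \eqref{eq:large} gives $\Prob(\sigma_v\ne\hat\sigma_v)\le(q-1)e^{-BR}$ for
every $R$-good $v$, and $R$ is arbitrary.

\medskip\noindent
\textbf{Step III.} \emph{If $B=0$, then the limit points of $\sigma$ are those of
$\hat\sigma$, averaged over all permutations of the colors.}

Fix $t$, and let $\ell$ be the number of edges of $\T(t)$. For a $t$-good $v$,
\[
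\Prob(\text{all edges of $\Ball_v(t)$ are open})
=p^\ell\,\Prob(\sigma\text{ is constant on }\Ball_v(t)).
\]
Every $\varpi_x$ satisfies this identity too. By Step I it therefore holds with
$\hat\sigma$ in place of $\sigma$, up to an error whose average over $v$ tends to
zero. Subtracting the two identities,
\begin{equation}\label{eq:const}
\sum_{v\ t\text{-good}}\big[\Prob(\hat\sigma\text{ is constant on }\Ball_v(t))
-\Prob(\sigma\text{ is constant on }\Ball_v(t))\big]=o(n).
\end{equation}
Suppose that $N$ clusters meet $\Ball_v(t)$, and that $N_c$ of them are cyclic.
Given $\eta$, the two probabilities in \eqref{eq:const} are $q^{\max(N_c,1)-N}$
and $q^{1-N}$. Their difference is at least $q^{-\ell}\mathbf 1\{N_c\ge2\}$. So the
average over $v$ of $\Prob(N_c\ge2)$ tends to zero. (Compare the two-ghost
inequality for percolation \cite{H}.)

When $N_c\le1$, applying a uniformly random permutation of $[q]$ to $\hat\sigma$
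gives the clusters that meet $\Ball_v(t)$ independent uniform colors. This is the
law of $\sigma$ on $\Ball_v(t)$ given $\eta$, which proves the claim.

\medskip\noindent
\textbf{Step IV.} \emph{Conclusion.}

Let $\mu^x$ be the spin marginal of $\varpi_x$, averaged over color permutations
if $B=0$. By Steps I--III, every limit point of $\mu_n$ is a.s.\ a mixture of the
$\mu^x$, $x\in\X$. We have $\mu^{x_\free}=\mu_\free$ and $\mu^{x_1}=\mu_\wired$.
When $q=2$ and $B=0$, also $\mu^{-x_1}=\mu_\wired$. By Lemmas \ref{lem:calc}(a) and
\ref{lem:dict}(a,b), the set $\X\cap\{x_\free,x_1\}$ consists of those of
$x_\free,x_1$ at which $\Phi(\nu^x)$ is largest. This proves all the claims about
$\mu_n$.

The local rule \eqref{eq:rule} takes $\mu_n$ to $\varphi_n$. Applied on $\T(R)$, it
shows in the limit that $\mu_\free$ is taken to $\varphi_\free$, and $\mu_1$ to
$\varphi_\wired$. At $B=0$ the rule is invariant under color permutations, so in
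all cases $\mu_\wired$ is taken to $\varphi_\wired$. The claims about $\varphi_n$
follow. \qed

\section{Conditioning on the dominant color: proof of Theorem \ref{thm:pure}}
\label{sec:pure}

Let $B=0$, so that $\nu_\free$ is uniform. If $q\ge3$, then by \eqref{eq:h} the
field $h$ has the sign of $\beta-\beta_c$. If $q=2$, then $h=0$ and $J=\beta/2$,
and $x_\star>0$ exactly when $(d-1)\tanh J>1$, that is, when $\beta>\beta_c$. So
by Lemma \ref{lem:dict}(b), $\X=\{x_\free\}$ for $0<\beta<\beta_c$, while
$x_\free\notin\X$ and $x_\free<x_1$ for $\beta>\beta_c$. By color symmetry,
$\Prob(D=k\mid\eta)=1/q$. Throughout, $|g|\le1$ is a function of the spins on
$\T(t)$.

\subsection{The free phase: proof of Theorem \ref{thm:pure}(i)}
Here $\mu_n\lwc\mu_\free$ and $\varphi_n\lwc\varphi_\free$. The latter measure is
percolation with parameter $\theta/(\theta+q)$. Its clusters are a.s.\ finite, by
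Lemma \ref{lem:dict}(c) (or trivially, if $\beta=0$). Let $\epsilon_v$ be the sign
of $\mu_{n,k}(g_v)-\mu_n(g_v)$, and put $Y:=n^{-1}\sum_v\epsilon_vg_v$. Since $D$
is independent of $\eta$,
\[
\frac1n\sum_v|\mu_{n,k}(g_v)-\mu_n(g_v)|
=q\,\E\big[Y-\E[Y\mid\eta];\,D=k\big]\le q\sqrt{\E\Var(Y\mid\eta)} .
\]
Given $\eta$, the variables $g_u$ and $g_v$ are independent unless some cluster
meets both $\Ball_u(t)$ and $\Ball_v(t)$. If $v$ is $(R+t)$-good and no open path
from $\Ball_v(t)$ reaches distance $R$ from $v$, there are at most $|\T(R+t)|$
such $u$. Hence
\[
\limsup_n\E\Var(Y\mid\eta)\le
\varphi_\free\big(\text{an open path joins $\T(t)$ to }\partial\T(R)\big),
\]
which tends to zero as $R\to\infty$. Thus $\mu_{n,k}$ has the same limit as
$\mu_n$. \qed

\subsection{The ordered phase: proof of Theorem \ref{thm:pure}(ii)}
We follow the local majority argument of \cite{MMS,BDS}. Here
$\mu_n\lwc q^{-1}\sum_j\mu_j$ and $\nu_1(1)>\nu_1(2)$. The one-site marginal of
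$\mu_1$ is proportional to $\nu_1(1+\theta\nu_1)$. So the one-site marginal
$\pi_j$ of $\mu_j$ has a strict maximum at $j$.

Let $N_v$ be the empirical distribution of the colors on $\Ball_v(R)$, and let
$D_v$ be the most frequent color there (the smallest one, in case of a tie). Under
$\mu_j$, the spins along a path form a stationary Markov chain with positive
transition probabilities, so covariances tend to zero with the distance. By
Chebyshev's inequality, $N_v\to\pi_j$ and $D_v\to j$ in $\mu_j$-probability as
$R\to\infty$, for each $v\in\T_d$.

Fix small $\varepsilon,\delta>0$. By Theorem \ref{thm:main} and Markov's
inequality, the following both hold with probability tending to one as
$n\to\infty$ and then $R\to\infty$:
\begin{enumerate}
\item[(a)] $D_u\ne D_v$ on at most $\delta n$ edges $uv$;
\item[(b)] $\|N_v-\pi_{D_v}\|_\infty\le\varepsilon$ for all but $\varepsilon n$
vertices $v$.
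\end{enumerate}
If every level set of $v\mapsto D_v$ had fewer than $(1-\varepsilon)n$ vertices,
the second largest would have size in $[\varepsilon n/q,n/2]$. For small $\delta$,
expansion and (a) rule this out. So there is a color $j$ with $D_v=j$ for all but
$\varepsilon n$ vertices, and then
$\|n^{-1}\sum_vN_v-\pi_j\|_\infty\le3\varepsilon$ by (b). Each $2R$-good vertex has
total weight exactly one in $\sum_vN_v$. Hence $n^{-1}\sum_vN_v$ is within $o(1)$
of the empirical distribution of $\sigma$, and $j=D$ once $\varepsilon$ is small.
As $\varepsilon$ is arbitrary,
\[
\lim_{R\to\infty}\limsup_{n\to\infty}\frac1n\sum_v\Prob(D_v\ne D)=0 .
\]
We may therefore replace $D$ by $D_v$ in $\mu_{n,k}(g_v)=q\,\E[g_v;\,D=k]$, with
an error that vanishes in this limit on average over $v$. By Theorem
\ref{thm:main}, the function $v\mapsto q\,\E[g_v;\,D_v=k]$, evaluated at $I_n$,
converges in probability to $\sum_j\mu_j(g;\,D_o=k)$. This tends to $\mu_k(g)$ as
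$R\to\infty$. \qed

\appendix
\section{Fixed points of the Ising and Potts recursions}\label{sec:app}

\begin{proof}[Proof of Lemma \ref{lem:calc}]
By symmetry let $h\ge0$. Since $\xi'(x)=\sinh2J/(\cosh2x+\cosh2J)$, the bounded
function $f$ is strictly concave on $[0,\infty)$, and $f(0)=h\ge0$. Therefore
\begin{equation}\label{eq:sign}
f(x)>x\ \text{ on }(0,x_\star),\qquad f(x)<x\ \text{ on }(x_\star,\infty),
\end{equation}
and $f'(x_\star)\le1$, with strict inequality if $x_\star>0$. As a function of
$s$, the sum $\sum_{s'}e^{Jss'+xs'}$ is proportional to $e^{\xi(x)s}$. Hence
\[
\partial_x\Psi=d\langle s'\rangle_{f(x),x}-d\langle s'\rangle_{x,x},\qquad
\partial_J\Psi=d\langle ss'\rangle_{f(x),x}-\frac d2\langle ss'\rangle_{x,x}.
\]

(a) The average $\langle s'\rangle_{y,x}=\tanh(x+\xi(y))$ is strictly increasing
in $y$, so $\partial_x\Psi$ has the sign of $f(x)-x$. By \eqref{eq:sign},
$x_\star$ is the unique maximizer of $\Psi$ on $[0,\infty)$. For $x>0$, the
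difference $\Psi(x)-\Psi(-x)$ is positive if $h>0$ and zero if $h=0$. This proves
(a), as $f'$ is even.

(b) By \eqref{eq:sign}, $x_\star$ is continuous in $J$, and hence so is $c$. The
implicit function theorem shows that $x_\star$ is smooth where it is positive. It
vanishes only when $h=0$ and $(d-1)\tanh J\le1$. Since
$\partial_x\Psi(x_\star)=0$, the chain rule gives $\psi'=\frac d2(c-1)$ for all
but at most one $J$, and then for all $J$ by continuity.

At $J=0$ we have $\Psi\equiv\log(2\cosh h)$, and $\partial_J\Psi$ is bounded. This
gives $\psi(0+)$. As $J\to\infty$ we have $\xi(x)\to x$, so $x_\star\to\infty$
because $d-1\ge2$. The terms with $s=s'=1$ then dominate the sums in
$\Psi(x_\star)$, and $\Psi(x_\star)=h+dJ/2+o(1)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dict}]
(a) Write $\nu=\nu^x$. Let $\bar\nu(s)\propto e^{(x-K)s}$ be the $\nu$-mass of the
colors of sign $s$, and let $\gamma:=e^J/\sum_se^{(x-K)s}$. For a color $k$ of sign
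$s$,
\begin{equation}\label{eq:dict}
1+\theta\nu(k)=\sum_{s'}M(s,s')\bar\nu(s')=\gamma e^{Ks}\sum_{s'}e^{Jss'+xs'} .
\end{equation}
Averaging over $k\sim\nu$ gives
$1+\theta\sum_k\nu(k)^2=\gamma^2e^{-J}\sum_{s,s'}e^{Jss'+x(s+s')}$. Substituting
these expressions in the definitions of $\BP$ and $\Phi$ gives the two identities.

The point mass at $1$ is $\nu^\infty$. The uniform measure is $\nu^{x_0}$, where
$e^{2x_0}=e^{2K}/(q-1)$, and one step of $\BP$ shows that
$f(x_0)=x_0+B/2\ge x_0$. As $f$ is increasing and bounded, the iterates from $x_0$
converge to the smallest fixed point $x_\free\ge x_0$. The iterates from $\infty$
converge to the largest fixed point $x_1$.

(b) If $h\ge0$, then $x_1=x_\star$ by definition. Let $h\le0$ and $q\ge3$. Since
$e^{4K}=M(+,+)/M(-,-)\le q-1$, we have $x_0<0$. By the mirror image of
\eqref{eq:sign}, $f(x)<x$ on $(-x_\star,0)$, and $-x_\star$ is the smallest fixed
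point. Thus $f(x_0)\ge x_0$ forces $x_0\le-x_\star$, and $x_\free=-x_\star$. If
$q=2$, then $h=B/2$ and $x_0=0$, which gives the remaining claims.

(c) By \eqref{eq:dict}, $e^{2K+2\xi(x)}=(1+\theta\nu(1))/(1+\theta\nu(2))$. Also
$\partial_x\nu(1)=2(q-1)\nu(1)\nu(2)$ and $\partial_x\nu(2)=-2\nu(1)\nu(2)$.
Differentiating, we find
\[
\xi'(x)=\frac{\theta\nu(2)}{1+\theta\nu(2)}\cdot
\frac{(q+\theta)\nu(1)}{1+\theta\nu(1)} .
\]
For $x\ge x_0$ we have $\nu(1)\ge1/q$, so the second factor is at least one. For
$x\in\X$ we have $(d-1)\xi'(x)=f'(x)\le1$, and the claim follows.
\end{proof}

\end{document}
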